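\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathsf N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\en}{en}

\begin{document}
\title{Symmetry guarantees for hashing and smoothing with lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reducing a Gaussian vector modulo a lattice is the Euclidean form of hashing a memoryless source with a linear code. We give a condition on the automorphism group alone under which this hash is asymptotically optimal in KL divergence per dimension. The group must be irreducible, and no invariant space of $O(n)$ symmetric matrices may behave like an algebra. Such lattices smooth Gaussian noise above the Poltyrev threshold and remove it, up to a vanishing mean squared error, below that threshold. Their normalized second moment tends to $1/(2\pi e)$. We verify the condition for the Mordell--Weil lattices of Elkies and Shioda and for the tensor powers of $E_6$, $E_7$, $E_8$ and the Leech lattice.
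\end{abstract}

\section{Introduction}

A linear hash keeps the coset of its input and discards the rest. For a memoryless source, the most one can ask is that the coset retain all the entropy of the source until it becomes uniform. Pathegama and Barg \cite{PB} proved R\'enyi divergence guarantees for random linear codes, using the equivalence between hashing with a code and smoothing it with noise. They showed that Reed--Muller codes are optimal on Bernoulli sources for integer orders $p\ge2$, and they asked about order one and about smaller ensembles. Both questions lead to a more general one: which structure makes a fixed hash behave like a random one?

For codes, symmetry has provided answers. Doubly transitive codes achieve capacity on the erasure channel \cite{Kud}. Symmetry combined with nesting extends this to Reed--Muller codes on all binary symmetric memoryless channels \cite{RP,AS}.

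We consider the question in Euclidean space, where smoothing was introduced for cryptographic purposes \cite{MR}. The code is a lattice $\Lambda\subset\R^n$, the source is a Gaussian vector $Z$, and the hash is $Z\bmod\Lambda$. The Shannon limits for decoding and quantization are attained by random lattices \cite{Pol,ELZ,Ord} and by constructions designed for the purpose, such as polar lattices \cite{LYLW}. The closest general result about symmetric lattices that we know is the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}. A lattice with an irreducible automorphism group is stable, so their theorem locates its smoothing threshold up to logarithmic factors. Irreducibility alone cannot give the exact limit, as $\mathbb Z^n$ shows.

Our main result is that one more property of the group suffices. The automorphisms of $\mathbb Z^n$ preserve the algebra of diagonal matrices. We prove that the Shannon limit is attained whenever the group preserves nothing of this kind, even approximately. The hypothesis involves only the action of the group on symmetric matrices. No nesting, weight enumerator or bound on the minimum distance is used. The groups can be small: for the Mordell--Weil lattices we use a group of order $O(n^3)$.

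As in \cite{Kud}, we combine a zero-one law with an area theorem. The zero-one law needs a different proof, because there are no distinguished coordinates and no monotone events. We study the Hermite expansion of the estimator $\E[Z\mid Z\bmod\Lambda]$. Periodic functions are closed under differentiation and under multiplication, and we show that these two properties force the expansion to be linear. Several standard ideas enter the proof. We control contractions of tensors as in the fourth moment theorem \cite{NP}, and only tree-like diagrams survive, as in the analysis of message passing \cite{BLM}. Spectra are bounded through creation and annihilation operators, as in free probability \cite{VDN}.

All our guarantees are per dimension. We do not prove that the block error probability or the unnormalized divergence tends to zero, and we do not address the binary question of \cite{PB}.

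\section{Preliminaries}

Logarithms are natural, and $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor. We write $\Lambda\subset\R^n$ for a full-rank lattice and $G$ for its group of orthogonal automorphisms. We always assume that $G$ acts irreducibly on $\R^n$, so every $G$-invariant symmetric matrix is scalar. The vector $W$ is standard Gaussian in $\R^n$. The dimension runs through an infinite set, and we suppress it from the notation.

\subsection{Tensors and Hermite expansions}

A tensor $T$ has a set of \emph{legs}, each carrying a Euclidean space. A \emph{cut} is a nonempty proper subset $A$ of the legs. Viewing $T$ as an operator from the legs in $A$ to the other legs gives its \emph{flattening} at $A$, whose operator norm we denote by $\|T\|_A$.

A \emph{field} is a tensor-valued function of $w\in\R^n$, and the legs of its values are its \emph{outputs}. Suppose that $l$ legs of $T$, each carrying $\R^n$, are designated as \emph{noise legs}. Contracting them with the Hermite tensor $\mathrm{He}_l(w)=(-1)^le^{|w|^2/2}\nabla^le^{-|w|^2/2}$ gives a field $\wick{T}$ of degree $l$. Fields of different degrees are orthogonal, and
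\begin{equation}\label{eq:herm}
\E\langle\wick{T},\wick{T'}\rangle=\sum_{\sigma}\langle T,\sigma T'\rangle,\qquad
\E\langle F,\wick{T}\rangle=\langle\E\nabla^lF,T\rangle .
\end{equation}
Here fields are evaluated at $W$, and $\sigma$ permutes the noise legs.

By Wick's formula \cite[Ch.~3]{Jan}, a product $\wick{T}\,\wick{T'}$ is a sum over partial matchings between the noise legs of $T$ and those of $T'$. Matched legs are contracted, and unmatched ones remain noise legs. The terms in which all noise legs of $T$ are matched add up to $T(\nabla)\,\wick{T'}$, where $T(\nabla)$ is a differential operator with constant coefficients.

Our products also contract some outputs. Collect the terms in which a given cut $A$ of $T$ is contracted. By \eqref{eq:herm}, they define an operator on the second factor whose $L^2$ norm on fields of degree $k$ is at most
\begin{equation}\label{eq:wickbound}
C_l\,(k+1)^{l/2}\,\|T\|_A .
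\end{equation}

For $0<\rho<1$ let $\N_\rho F(w)=\E F(\rho w+\sqrt{1-\rho^2}\,W)$. This operator multiplies the part of degree $l$ by $\rho^l$. It maps a $\Lambda$-periodic field to a smooth $\rho^{-1}\Lambda$-periodic field.

\subsection{Measures of uniformity}

Let $p_t$ be the density of $\sqrt t\,W\bmod\Lambda$ on the torus $\R^n/\Lambda$, and let $h(t)$ be its differential entropy. If $\Lambda$ has covolume one, the KL divergence of $p_t$ from the uniform distribution is $D(t)=-h(t)$. Put
\[
b_t(w)=-\sqrt t\,(\nabla\log p_t)(\sqrt t\,w),\qquad \alpha(t)=\tfrac1n\E|b_t(W)|^2 .
\]
Then $b_t(W)=\E[W\mid W\bmod t^{-1/2}\Lambda]$. In other words, $b_t$ is the orthogonal projection of the identity field $w$ onto the $t^{-1/2}\Lambda$-periodic fields. The number $\alpha(t)\in(0,1)$ is the fraction of the variance of the source that the hash reveals.

\begin{lemma}\label{lem:basic}
We have $h'(t)=n\alpha(t)/(2t)$, and $t^2\alpha(t)/(1-\alpha(t))$ is nonincreasing in $t$.
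\end{lemma}
\begin{proof}
The Fisher information of $p_t$ is $J=n\alpha/t$. The heat equation gives $h'=J/2$ and $J'=-\int p_t|\nabla^2\log p_t|^2$. Let $n\beta_l$ be the squared $L^2$ norm of the degree-$l$ part of $b_t$. The formula for $J'$ becomes $t\alpha'=-\sum_l(l-1)\beta_l$. The field $b_t$ is odd, and its linear part is $\alpha w$ by irreducibility. Hence $t\alpha'\le-2(\alpha-\alpha^2)$.
\end{proof}

\subsection{The symmetry condition}

Let $E$ be a space of symmetric $n\times n$ matrices with an orthonormal basis $(X_a)$. Its \emph{energy} is
\[
\en(E)=\sum_{a,b,c,d}\big(\tr X_aX_bX_cX_d\big)^2 .
\]
The energy does not depend on the basis. Like additive energy, it is large when the products $X_aX_b$ stay in a small space. The diagonal matrices have dimension $n$ and energy $n$.

\begin{definition}
A sequence of lattices is \emph{admissible} if $G$ is irreducible and $\en(E)=o(n)$ for every sequence of spaces $E$ of symmetric matrices that have dimension $O(n)$ and are invariant under conjugation by $G$.
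\end{definition}

The condition is immediate if the traceless symmetric matrices form an irreducible representation, as they do for the Barnes--Wall groups \cite{NRS}. Section~\ref{sec:ex} treats families for which this representation has many components.

\section{Smoothing with symmetric lattices}

Put $t^*=1/(2\pi e)$. Our main result is as follows.

\begin{theorem}\label{thm:main}
For an admissible sequence of lattices of covolume one and every $t>0$,
\[
\lim_{n\to\infty}\frac{D(t)}n=\max\Big\{0,\ \frac12\log\frac{t^*}t\Big\}.
\]
Moreover, $\alpha(t)\to1$ for $t<t^*$ and $\alpha(t)\to0$ for $t>t^*$.
\end{theorem}

No lattice does better, because $h(t)\le\min\{0,\frac n2\log(t/t^*)\}$. The theorem also gives the limits for decoding and quantization. Write $\delta(y)$ for the distance from $y$ to $\Lambda$.

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}:
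\begin{enumerate}
\item If $t<t^*$ and $v$ is the lattice point closest to $\sqrt t\,W$, then $\E|v|^2=o(n)$.
\item The normalized second moment $\frac1n\int_{\R^n/\Lambda}\delta(y)^2dy$ tends to $1/(2\pi e)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $m(t)=\E\,\delta(\sqrt t\,W)^2\le nt$. The Gaussian maximizes entropy for a given second moment, so
\begin{equation}\label{eq:maxent}
m(t)\ge nt^*e^{2h(t)/n}.
\end{equation}

For the first claim, choose $s=(1+\epsilon)^2t<t^*$ with $\epsilon>0$. Theorem~\ref{thm:main} and \eqref{eq:maxent} give $m(s)=ns-o(n)$. Since $2\langle\sqrt t\,W,v\rangle\ge|v|^2$,
\[
|\sqrt s\,W|^2-\delta(\sqrt s\,W)^2\ge2\langle\sqrt s\,W,v\rangle-|v|^2\ge\epsilon|v|^2 .
\]
The expectation of the left side is $o(n)$.

For the second claim, integration by parts gives $m'=-\frac12\int\langle\nabla\delta^2,\nabla p_t\rangle\le\sqrt{mJ}$. Fix $t>t^*$ and put $\kappa=\alpha(t)/(1-\alpha(t))$, which tends to $0$. Lemma~\ref{lem:basic} gives $\alpha(s)\le\kappa t^2/s^2$ for $s\ge t$. Therefore
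\[
\sqrt{m(\infty)}\le\sqrt{m(t)}+\frac12\int_t^\infty\sqrt{n\alpha(s)/s}\,ds\le\sqrt{nt}\,(1+\sqrt\kappa).
\]
Also $m(\infty)\ge nt^*$ by \eqref{eq:maxent}, and $m(\infty)/n$ is the normalized second moment.
\end{proof}

\begin{remark}
The energy condition cannot be dropped. For $\mathbb Z^n$ the group is irreducible, but $\alpha(t)$ does not depend on $n$ and lies strictly between $0$ and $1$.
\end{remark}

Theorem~\ref{thm:main} rests on a zero-one law. To avoid repeated passages to subsequences, we fix a nonprincipal ultrafilter on the set of dimensions. In Theorem~\ref{thm:01}, its proof and the Appendix, all limits in $n$ are taken along it.

\begin{theorem}\label{thm:01}
Consider an admissible sequence of lattices with arbitrary covolumes, and let $\bar\alpha(t)=\lim\alpha(t)$. Then $\bar\alpha(t)\in\{0,1\}$ at every point where $\bar\alpha$ is continuous.
\end{theorem}

After rescaling the lattices, we may assume that the point in question is $t=1$. We write $b=b_1$.

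\subsection{Tame tensors and free vertices}

From now on, a tensor is a sequence of tensors with a fixed set of legs, each of dimension $O(n)$, such that $|T|^2=O(n)$. Put
\[
\|T\|^2=\lim\tfrac1n|T|^2,\qquad\|F\|^2=\lim\tfrac1n\E|F(W)|^2
\]
for tensors and for fields. If $T$ is $G$-invariant and $A$ is a single leg carrying $\R^n$, then $\|T\|_A=O(1)$ by irreducibility.

A tensor is \emph{tame} if it is $G$-invariant, has at least two legs, and satisfies $\|T\|_A=O(1)$ for every cut $A$. Tameness is preserved when a proper subset of the legs is mapped to one new leg by an equivariant operator of bounded norm.

A cut $A$ of $T$ is \emph{diffuse} if for every $\epsilon>0$ we can write $T=T'+T''$ with $\|T'\|_A\le\epsilon$ and $\|T''\|\le\epsilon$. This holds, for instance, if the flattening $Z$ satisfies $\tr(ZZ^{\mathsf T})^2=o(n)$. The decomposition immediately gives the following fact.
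\begin{itemize}
\item[(D)] Suppose a diffuse cut of $T$ is contracted with a cut of another tensor whose flattening there has bounded operator norm. Then the result has norm $\|\cdot\|=0$.
\end{itemize}

For each type of output we use four Hilbert spaces.
\begin{itemize}
\item $\bL$ consists of the sequences of fields with bounded normalized $L^2$ norm, modulo those with $\|F\|=0$.
\item $\bP_\rho\subset\bL$ is the closed subspace of elements that have a $\rho^{-1}\Lambda$-periodic representative.
\item $\cH\subset\bL$ is the closure of the \emph{tame polynomials}, which are the finite sums of fields $\wick{T}$ with $T$ tame.
\item $\cK=\{F\in\cH:\ \N_\rho F\in\bP_\rho\text{ for all }0<\rho<1\}$. One may think of $\cK$ as the fields that can be computed from the hash.
\end{itemize}
An element of $\cH$ with a single output has no component of degree zero.

\begin{lemma}\label{lem:b}
If $\bar\alpha$ is continuous at $1$, then $b\in\cK$, and $\langle b,K\rangle=\langle w,K\rangle$ for every vector field $K\in\cK$. Each tensor $\E\nabla^lb$, $l\ge1$, is a $\|\cdot\|$-limit of tame tensors.
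\end{lemma}

Let $r\ge2$, and let $E$ be a $G$-invariant space of symmetric tensors in $(\R^n)^{\otimes r}$ with $\dim E=O(n)$. View the inclusion of $E$ as a tensor $V$. Its legs $0,\dots,r-1$ carry $\R^n$, and its leg $r$ carries $E$. We call leg $0$ the \emph{root}.

\begin{definition}
The tensor $V$ is a \emph{free vertex} if it is a $\|\cdot\|$-limit of tame tensors and one of the following holds:
\begin{enumerate}
\item $r=2$ and $\en(E)=o(n)$;
\item $r\ge3$ and every cut with at least two legs on each side is diffuse.
\end{enumerate}
\end{definition}

We attach fields to a vertex as follows. Let $Y_i=\wick{T_i}$ with $T_i$ tame. Here $Y_1,\dots,Y_{r-1}$ are vector or matrix fields, and $Y_r$ takes values in $E$. Contract one output of each $T_i$ with leg $i$ of $V$, and call the result $T$. Define $V[Y_1,\dots,Y_r]=\wick{T}$, and extend this multilinearly to tame polynomials. Choosing $Y_i=I$ leaves leg $i$ as an output.

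The legs of $T$ other than the root fall into $r$ nonempty \emph{branches}, one for each $T_i$. Degrees add, so
\[
\N_\rho V[Y_1,\dots,Y_r]=V[\N_\rho Y_1,\dots,\N_\rho Y_r].
\]

In the next three lemmas $V$ is a free vertex.

\begin{lemma}\label{lem:cont}
We have $V[Y_1,\dots,Y_r]\in\cH$ and $\|V[Y_1,\dots,Y_r]\|\le\sqrt{r!}\prod_i\|Y_i\|$. In particular, the operation extends to inputs from $\cH$.
\end{lemma}

\begin{lemma}\label{lem:perp}
Let $Y_1,\dots,Y_r\in\cH$ have one output each. If some $Y_i$ is orthogonal to $\cK$, then so is $V[Y_1,\dots,Y_r]$.
\end{lemma}

\begin{lemma}\label{lem:closed}
If $Y_1,\dots,Y_r\in\cK$ have one output each, then $V[Y_1,\dots,Y_r]\in\cK$.
\end{lemma}

Lemma~\ref{lem:perp} comes from differentiating periodic functions, and Lemma~\ref{lem:closed} comes from multiplying them. Lemmas \ref{lem:b}--\ref{lem:closed} are proved in the Appendix.

\subsection{Proofs of the theorems}

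\begin{proof}[Proof of Theorem~\ref{thm:01}]
We show that $S=\E\nabla^{k-1}b$ satisfies $\|S\|=0$ for every $k\ge3$. Since $b\in\cH$, this gives $b=\bar\alpha(1)w$. Then $\bar\alpha(1)=\|b\|^2=\bar\alpha(1)^2$, as required.

Suppose that $\|S\|>0$. The tensor $S$ has $k$ legs and is $G$-invariant. It is symmetric, because $b$ is a gradient. A cut with $k-1$ legs has rank at most $n$, so it is not diffuse. Let $r\ge2$ be the smallest integer such that a cut with $r$ legs is not diffuse.

There is a constant $c>0$ such that the singular values above $c$ in this cut carry a part of $S$ of positive norm. Let $E\subset(\R^n)^{\otimes r}$ be spanned by the corresponding singular vectors. This space is invariant, consists of symmetric tensors, and has dimension at most $|S|^2/c^2=O(n)$.

The inclusion $V$ of $E$ is obtained from $S$ by applying an equivariant operator of norm at most $1/c$ to the other $k-r$ legs. By Lemma~\ref{lem:b}, $V$ is therefore a limit of tame tensors. If $r\ge3$, the minimality of $r$ shows that the cuts of $V$ with at least two legs on each side are diffuse. If $r=2$, admissibility gives $\en(E)=o(n)$. In both cases $V$ is a free vertex.

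Let $V^{\mathsf T}S$ be the tensor obtained by projecting $r$ legs of $S$ onto $E$. Treat its other $k-r$ legs as noise legs, and put $Y=\wick{V^{\mathsf T}S}\in\cH$. By \eqref{eq:herm},
\[
\langle b,V[w,\dots,w,Y]\rangle=\|V^{\mathsf T}S\|^2>0 .
\]

Let $\Pi$ be the orthogonal projection of $\cH$ onto $\cK$. Lemma~\ref{lem:b} says that $\Pi w=b$. By Lemma~\ref{lem:perp} and multilinearity, the left side above equals $\langle b,K\rangle$, where
\[
K=V[b,\dots,b,\Pi Y].
\]
Lemma~\ref{lem:closed} gives $K\in\cK$, so $\langle b,K\rangle=\langle w,K\rangle$. Each input of $K$ has only components of degree at least one. Hence $K$ has only components of degree at least $r\ge2$, and $\langle w,K\rangle=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic} there is a unique $t_n$ with $\alpha(t_n)=\frac12$. Moreover,
\[
1-\alpha(t_ns)\le s^2\quad(s\le1),\qquad\alpha(t_ns)\le s^{-2}\quad(s\ge1).
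\]
Apply Theorem~\ref{thm:01} to the lattices $t_n^{-1/2}\Lambda$. The limit of $\alpha(t_ns)$ is monotone in $s$, so it equals $1$ for $s<1$ and $0$ for $s>1$. This holds for every ultrafilter, and hence as an ordinary limit.

We have $h(t)\to0$ as $t\to\infty$, and $h(t)-\frac n2\log(t/t^*)\to0$ as $t\to0$. Integrating $h'$ from both ends gives the area identity
\[
\frac12\log\frac{t_n}{t^*}=\int_0^1\frac{1-\alpha(t_ns)}{2s}\,ds-\int_1^\infty\frac{\alpha(t_ns)}{2s}\,ds .
\]
Both integrals tend to zero by dominated convergence. Thus $t_n\to t^*$, which gives the limit of $\alpha(t)$. Another application of dominated convergence, to $D(t)/n=\int_t^\infty\alpha(s)\,ds/(2s)$, completes the proof.
\end{proof}

\section{Two explicit families}\label{sec:ex}

After scaling to covolume one, Theorem~\ref{thm:main} and Corollary~\ref{cor:main} apply to both families of this section.

\subsection{Mordell--Weil lattices}

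Let $q=2^k$, and let $\mathcal X_q$ be the smooth projective curve $y^2+y=x^{q+1}$ over $\overline{\F}_2$. It is hyperelliptic of genus $q/2$ and supersingular \cite{GV}. The group
\[
\mathrm{MW}_n=\operatorname{Hom}(\operatorname{Jac}\mathcal X_q,\mathcal X_2),
\]
with the degree as its quadratic form, is a lattice of rank $n=2q$. It is the Mordell--Weil lattice of $y^2+y=x^3+s^{q+1}$ over $\overline{\F}_2(s)$. This family was studied by Elkies and Shioda and includes record sphere packings \cite{Elk,Shi,Gro}.

\begin{proposition}
The lattices $\mathrm{MW}_n$ are admissible.
\end{proposition}
\begin{proof}
For $\xi\in\F_{q^2}$, the translation $x\mapsto x+\xi$ lifts to the automorphisms
\[
(x,y)\mapsto\Big(x+\xi,\ y+\sum_{i<k}(\xi^qx)^{2^i}+c\Big),\qquad c^2+c=\xi^{q+1}.
\]
The two lifts differ by the hyperelliptic involution, which acts as $-1$ on the Jacobian. The lifts of $\xi$ and $\xi'$ commute exactly when $\operatorname{Tr}_{\F_{q^2}/\F_2}(\xi^q\xi')=0$, and this form is nondegenerate.

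Let these automorphisms of $\mathcal X_q$ act on $\mathrm{MW}_n$ by precomposition, and let those of $\mathcal X_2$ act by postcomposition. We obtain $n^2$ orthogonal matrices $P_a\in G$, indexed by $a\in\F_{q^2}\times\F_4$, with $P_aP_b=\pm P_{a+b}$. Each $P_a$ with $a\ne0$ anticommutes with some $P_b$, so it is traceless. Hence the matrices $P_a/\sqrt n$ form an orthonormal basis of all $n\times n$ matrices, and $G$ is irreducible.

Conjugation by the $P_b$ acts on the lines $\R P_a$ through distinct characters. An invariant space $E$ is therefore spanned by $\{P_a:a\in B\}$ for some set $B$, and
\[
\en(E)=n^{-2}\,\#\{(a,b,c,d)\in B^4:\ a+b=c+d\}.
\]

The automorphisms $(x,y)\mapsto(\zeta x,y)$ with $\zeta^{q+1}=1$ show that $B$ is invariant under $(\xi,\eta)\mapsto(\zeta\xi,\eta)$. If $|B|=O(n)$, the first coordinates of its elements therefore lie on $O(1)$ circles $\xi^{q+1}=\nu$.

For $\sigma\ne0$, the equations $\xi^{q+1}=\nu$ and $(\xi+\sigma)^{q+1}=\nu'$ imply
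\[
\sigma^q\xi^2+(\nu+\nu'+\sigma^{q+1})\xi+\nu\sigma=0,
\]
so they have at most two solutions. Thus all but four elements of $\F_{q^2}\times\F_4$ have $O(1)$ representations as a sum of two elements of $B$. The remaining four have $O(n)$ representations. The number of quadruples is $O(n^2)$, and $\en(E)=O(1)$.
\end{proof}

\subsection{Tensor powers}

Let $U_0,U_1,U_2$ be the spaces of scalar, traceless symmetric and antisymmetric $d\times d$ matrices, and put $d_i=\dim U_i$.

\begin{proposition}
Let $L\subset\R^d$, $d\ge3$, be a lattice whose automorphism group acts absolutely irreducibly on $U_1$ and on $U_2$. Then the lattices $L^{\otimes k}$, of dimension $n=d^k$, are admissible.
\end{proposition}

The hypothesis holds for $E_6$, $E_7$, $E_8$ and the Leech lattice. The pairs $(d_1,d_2)$ are $(20,15)$, $(27,21)$, $(35,28)$ and $(299,276)$, respectively \cite{Atlas}.

\begin{proof}
The group $G$ contains $\operatorname{Aut}(L)^k$ and the permutations of the factors, so it is irreducible. Under $\operatorname{Aut}(L)^k$, the spaces $U_{i_1}\otimes\dots\otimes U_{i_k}$ are irreducible and pairwise inequivalent. An invariant space $E$ is therefore a sum of spaces $U_\pi$, where $U_\pi$ collects the words $(i_1,\dots,i_k)$ with empirical distribution $\pi$. We have
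\[
\dim U_\pi=k^{O(1)}e^{kH(\pi)},\qquad H(\pi)=\sum_i\pi_i\log\frac{d_i}{\pi_i}=2\log d-D(\pi\|u),
\]
where $u_i=d_i/d^2$.

We first examine one factor. Define
\[
\kappa(l\mid i,j)=\frac d{d_id_j}\sum_{X,Y}|\mathrm{proj}_{U_l}(XY)|^2,
\]
where $X$ and $Y$ run over orthonormal bases of $U_i$ and $U_j$. Irreducibility gives $\sum_YYY^{\mathsf T}=(d_j/d)I$. It follows that, for each $j$, $\kappa(\cdot\mid\cdot,j)$ is a Markov kernel that preserves $u$. Put $(\pi*\pi')_l=\sum_{i,j}\pi_i\pi'_j\kappa(l\mid i,j)$.

Since $d\ge3$, we have $\kappa(j\mid i,j)>0$ for all $i$ and for $j=1,2$. These two kernels therefore strictly decrease $D(\pi\|u)$ unless $\pi=u$. If $H(\pi)=H(\pi')=\log d$, then $\pi\neq u$ and $\pi'_0<1$. The concavity of $H$ now gives $H(\pi*\pi')>\log d$. By compactness there is $\eta>0$ such that
\begin{equation}\label{eq:gain}
|H(\pi)-\log d|\le\eta,\ \ |H(\pi')-\log d|\le\eta\ \Longrightarrow\ H(\pi*\pi')\ge\log d+2\eta .
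\end{equation}

Suppose that $\dim E\le Cn$. Consider the operator $Q:M\mapsto\sum_{a,b}\langle M,X_aX_b\rangle X_aX_b$ on matrices. It satisfies $\en(E)=\tr Q^2$ and $\tr Q=(\dim E)^2/n$. Its operator norm is at most $C$, because
\[
\langle M,QM\rangle\le\sum_a|X_aM|^2=\frac{\dim E}n|M|^2 .
\]
The operator $Q$ is scalar on each $U_\tau$. If $q_\tau$ is its trace on $U_\tau$, then
\begin{equation}\label{eq:types}
\en(E)\le\sum_\tau q_\tau\min\{C,\ q_\tau/\dim U_\tau\}.
\end{equation}

A pair $U_\pi,U_{\pi'}\subset E$ contributes to $q_\tau$ the quantity $\dim U_\pi\dim U_{\pi'}/n$ times a probability. This is the probability of obtaining type $\tau$ when $\kappa$ is applied letter by letter to independent uniform words of types $\pi$ and $\pi'$. The resulting type is concentrated around $\pi*\pi'$, with tails exponentially small in $k$.

Pairs with $\min\{H(\pi),H(\pi')\}<\log d-\eta$ contribute $o(n)$ in total. For large $k$, every other pair satisfies the premise of \eqref{eq:gain}. Hence the types with $H(\tau)<\log d+\eta$ have $\sum q_\tau=o(n)$. The remaining types have $q_\tau/\dim U_\tau=o(1)$ uniformly. By \eqref{eq:types}, $\en(E)=o(n)$.
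\end{proof}

\section{Concluding remarks}

The proof gives no rate of convergence. A quantitative version would be a first step toward vanishing block error probability and toward smoothing in total variation for the same lattices. R\'enyi orders $p>1$ are governed by rare events that our argument does not see. Finally, the energy condition excludes invariant algebras of dimension comparable to $n$ whether or not they are commutative. We know of an obstruction only in the nearly commutative case, and it would be interesting to decide whether the others can be allowed.

\appendix

\subsection{Proof of Lemma~\ref{lem:b}}

\emph{Step 1: Lipschitz approximation.} Let $f=-\log p_1$, so that $\nabla f=b$. The Hessian of $f$ is $I$ minus a conditional covariance matrix, so $\nabla^2f\preceq I$. For $0<\lambda\le\frac12$ we use the sup-convolution \cite{LL}
\[
U(x)=\max_y\Big\{f(y)-\frac{|x-y|^2}{2\lambda}\Big\}.
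\]
This function is $G$-invariant, and $-\lambda^{-1}I\preceq\nabla^2U\preceq(1-\lambda)^{-1}I$. Thus $F=\nabla U$ is equivariant and $\lambda^{-1}$-Lipschitz. It is also $\Lambda$-periodic.

The maximized function is $(\lambda^{-1}-1)$-strongly concave and has gradient $b(x)$ at $y=x$. Therefore
\[
|F|\le\frac{|b|}{1-\lambda},\qquad0\le U-f\le\lambda|b|^2 .
\]

Take $\lambda=\epsilon^2$. The upper bound on the Hessian gives $U((1+\epsilon)w)\le U(w)+\epsilon\langle F(w),w\rangle+\epsilon^2|w|^2$. Cross-entropy is at least entropy, so $\E f((1+\epsilon)W)\ge h((1+\epsilon)^2)$, whereas $\E f(W)=h(1)$. With Lemma~\ref{lem:basic} we obtain
\[
\epsilon\,\E\langle F,W\rangle\ge h((1+\epsilon)^2)-h(1)-2\epsilon^2n\ge n\,\alpha((1+\epsilon)^2)\log(1+\epsilon)-2\epsilon^2n .
\]
Since $F$ is periodic, $\langle F,b\rangle=\langle F,w\rangle$. The continuity of $\bar\alpha$ now shows that
\[
\|F-b\|^2=\|F\|^2-2\langle F,w\rangle+\bar\alpha(1)\to0\qquad(\epsilon\to0).
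\]

\emph{Step 2: tameness.} We show that $T=\E\nabla^lF$ is tame for $l\geq 1$. Fix a cut. Let $s_1$ be a unit tensor on the side that contains the output, and let $s_2$ be a unit tensor on the other side. Write $W=(W_1+W_2)/\sqrt2$ with independent standard Gaussian vectors. By \eqref{eq:herm},
\[
\langle T,s_1\otimes s_2\rangle=2^{l/2}\,\E\big[\langle F(W),\wick{s_1}(W_1)\rangle\,\wick{s_2}(W_2)\big].
\]
Given $W_1$, the first factor is a Lipschitz function of $W_2$ with constant at most $|\wick{s_1}(W_1)|/\lambda$. The second factor has mean zero. The Gaussian Poincar\'e inequality and the Cauchy--Schwarz inequality bound the right side by $2^{l/2}\sqrt{l!}/\lambda$.

Together with Step 1, this shows that each $\E\nabla^lb$ is a limit of tame tensors. In particular, $\N_\rho b\in\cH$ for $\rho<1$.

\emph{Step 3: projection.} We have $\N_\rho b\in\bP_\rho$, and $b_{\rho^2}$ is the projection of $w$ onto $\bP_\rho$. Hence
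\[
\langle\N_\rho b,b_{\rho^2}\rangle=\langle\N_\rho b,w\rangle=\rho\bar\alpha(1),\qquad\|\N_\rho b\|^2\le\bar\alpha(1),\qquad\|b_{\rho^2}\|^2=\bar\alpha(\rho^2).
\]
As $\rho\to1$, it follows that $\|\N_\rho b-b_{\rho^2}\|\to0$ and $\|\N_\rho b\|\to\|b\|$. Since $\|b-\N_\rho b\|^2\le\|b\|^2-\|\N_\rho b\|^2$, both $\N_\rho b$ and $b_{\rho^2}$ converge to $b$. Thus $b\in\cK$.

If $K\in\cK$, then $\langle\N_\rho K,w-b_{\rho^2}\rangle=0$. Letting $\rho\to1$ gives $\langle K,w-b\rangle=0$. \qed

\subsection{Proof of Lemma~\ref{lem:cont}}

Let $T$ be the contraction of $V$ with tame tensors $T_1,\dots,T_r$. Clearly $|T|\le O(1)|V|$, and the same bound holds with any other tensor in place of $V$.

Given a cut $A$ of $T$, assign each leg $i\ge1$ of $V$ to a side that branch $i$ meets. This can be done so as to produce a cut $A'$ of $V$. The flattening of $T$ is then a product of flattenings of $V$ and of the $T_i$, tensored with identities. Consequently
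\begin{equation}\label{eq:orient}
\|T\|_A\le O(1)\,\|V\|_{A'} .
\end{equation}
Replacing $V$ by tame approximations shows that $\wick{T}\in\cH$. The two bounds also show that $A$ is diffuse whenever $A'$ can be chosen diffuse.

\begin{lemma}\label{lem:cuts}
Suppose that $A$ avoids the root, meets at least two branches, and is not the union of all the branches. Then $A$ is a diffuse cut of $T$.
\end{lemma}
\begin{proof}
Let $r\ge3$. Assign two legs whose branches meet $A$ to the side of $A$, and assign a third leg, whose branch meets the complement of $A$, to the side of the root. The assumptions make this possible. The cut $A'$ then has at least two legs on each side, so it is diffuse.

Let $r=2$. Some branch $i$ is split by $A$. Assign the leg $i'$ of the other branch to the side of $A$. By the argument for \eqref{eq:orient}, it suffices to treat the tensor in which only $T_i$ is attached to $V$. Its flattening is
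\[
Z=\sum_eV_e\otimes M_e ,
\]
where $e$ runs over a basis of leg $i$. Here $V_e$ is the slice of $V$, viewed as a matrix from leg $i'$ to the root. Similarly, $M_e$ is the slice of $T_i$, viewed as a matrix between the two parts of its branch.

For a family of matrices put $\mathcal E(M)=\sum_{a,b,c,d}(\tr M_aM_b^{\mathsf T}M_cM_d^{\mathsf T})^2$. The Cauchy--Schwarz inequality gives
\[
\tr(ZZ^{\mathsf T})^2\le\mathcal E(V)^{1/2}\,\mathcal E(M)^{1/2}.
\]
The sum $\mathcal E(V)$ contracts eight copies of $V$ along the edges of a cube, with one leg for each direction. It therefore does not depend on the leg used for slicing, and it equals $\en(E)=o(n)$.

The sum $\mathcal E(M)$ is the fourth power of the Schatten $4$-norm of $\Gamma=\sum_eM_e\otimes M_e$. Since $T_i$ is tame,
\[
\|\Gamma\|_{\rm op}^2\le\Big\|\sum M_eM_e^{\mathsf T}\Big\|_{\rm op}\Big\|\sum M_e^{\mathsf T}M_e\Big\|_{\rm op}=O(1),\qquad|\Gamma|^2=\sum_{a,b}\langle M_a,M_b\rangle^2=O(n).
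\]
Thus $\mathcal E(M)=O(n)$, and $\tr(ZZ^{\mathsf T})^2=o(n)$.
\end{proof}

To prove the norm bound, expand $\|V[Y_1,\dots,Y_r]\|^2$ by \eqref{eq:herm} into finitely many terms $\lim\frac1n\langle T,\sigma T'\rangle$.

Suppose that a branch $A$ of $\sigma T'$ meets two branches of $T$. Then $A$ is a diffuse cut of $T$ by Lemma~\ref{lem:cuts}. The flattening of $\sigma T'$ at $A$ has rank $O(n)$, and hence nuclear norm $O(n)$. So the term vanishes. The same holds with $T$ and $\sigma T'$ exchanged. In every remaining term, $\sigma$ induces a permutation $\pi$ of the branches that fixes those containing outputs.

Let $Z(W_1,\dots,W_r)$ be the pointwise contraction of $V$ with $Y_1(W_1),\dots,Y_r(W_r)$, where the $W_i$ are independent copies of $W$. The terms with a given $\pi$ add up to
\[
\lim\tfrac1n\E\langle Z(W_1,\dots,W_r),Z(W_{\pi(1)},\dots,W_{\pi(r)})\rangle\le\lim\tfrac1n\E|Z|^2 .
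\]
For $i<r$, the second moment matrix of $Y_i$ at the attached leg is invariant, hence scalar. Moreover, $V$ is an isometry on leg $r$. So the right side equals $\prod_i\|Y_i\|^2$. There are at most $r!$ permutations $\pi$. \qed

\subsection{Proof of Lemma~\ref{lem:perp}}

Fix tame polynomials with one output each on all legs $1,\dots,r$ except leg $i$. Consider the map $C:Y\mapsto V[\dots,Y,\dots]$, with $Y$ in position $i$. We also allow $Y$ to be a matrix field when $i<r$.

For each $n$, the adjoint of $C$ in $L^2$ is a differential operator with constant coefficients, by \eqref{eq:herm}. Let $C^*$ be this operator, followed by subtraction of the mean when the result has a single output. The coefficient tensors of $C^*$ have bounded operator norm at the cut formed by leg $i$. By \eqref{eq:wickbound}, $\N_{\rho'}C^*$ is bounded on $\bL$ for every $\rho'<1$. Derivatives of periodic functions are periodic, so
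\begin{equation}\label{eq:deriv}
\N_{\rho'}C^*\,\bP_\rho\subset\bP_{\rho\rho'} .
\end{equation}

Next, $C^*$ maps tame polynomials into $\cH$. Indeed, each tensor that occurs in $C^*\wick{T}$ is obtained by mapping a proper subset of the legs of $T$ to leg $i$. It is tame if $V$ is tame. It also depends continuously on $V$, because $T$ and the fixed inputs together act on the legs of $V$ other than $i$ as an operator of bounded norm. Thus $C^*$ is the adjoint of $C$ on $\cH$, and it obeys the bound of Lemma~\ref{lem:cont}.

If $C^*$ is homogeneous of order $l$, then $\N_\rho C^*=\rho^{-l}C^*\N_\rho$. Together with \eqref{eq:deriv}, this shows that $C^*\cK\subset\cK$. Hence $C$ maps $\cH\ominus\cK$ into $\cH\ominus\cK$. By Lemma~\ref{lem:cont}, the conclusion extends to arbitrary fixed inputs from $\cH$. \qed

\subsection{Proof of Lemma~\ref{lem:closed}}

We attach the inputs one at a time. Let $X=V[Y_1,\dots,Y_r]$, where $Y_j=I$ for a distinguished index $j<r$. Assume that every other $Y_i$ either equals $I$ or has one output. View $X(w)$ as an operator from leg $j$ to the other outputs.

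Put $\beta=\sqrt{r!}\prod_i\|Y_i\|$, and let $CY$ be the result of replacing $Y_j$ by $Y$. Define $C'=C^*$ if $X$ has exactly two outputs, and $C'=0$ otherwise. Both $C$ and $C'$ have norm at most $\beta$ on $\cH$. When $X$ has two outputs and polynomial inputs, the symmetry of $V$ shows that $X$ is a symmetric matrix and $C^*=X(\nabla)$.

\emph{Step 1: a product formula.} Let the inputs of $X$ be tame polynomials, and let $Y$ be a tame polynomial. We claim that, in $\bL$,
\begin{align}
XY&=CY+C'Y&&\text{if $Y$ is a matrix field},\label{eq:prodM}\\
XY-Y(\nabla)X&=CY+C'Y&&\text{if $Y$ is a vector field}.\label{eq:prodV}
\end{align}

Apply Wick's formula. The empty matching gives $CY$. In the vector case, the matchings that use all noise legs of $Y$ give $Y(\nabla)X$. In every other term, the contracted legs form a cut of a tame tensor of $Y$.

On the side of $X$, the contracted legs are leg $j$ and a nonempty set of noise legs. This set avoids the root and meets at least two branches. By Lemma~\ref{lem:cuts} and (D), the term vanishes unless the set is the union of all the branches. That happens only if $X$ has two outputs and all its noise legs are matched. These terms add up to $X(\nabla)Y=C'Y$. In the vector case the degree-zero part of $X(\nabla)Y$ is an invariant vector, hence zero, so nothing is counted twice.

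\emph{Step 2: bounded spectrum.} We claim that $X$ has a representative whose operator norm is everywhere at most $R=2\beta+1$. The distance to the set of such fields is continuous on $\bL$. So we may assume that the inputs are tame polynomials, with $\beta$ increased by less than $\frac12$, and prove the bound $2\beta$.

Suppose first that $X$ has at least three outputs. Let $X'$ be obtained from $X$ by replacing $V$ with a tame approximation. Expand $X^{\mathsf T}X'$ by Wick's formula. If some noise leg of $X$ is unmatched, then the uncontracted legs of $X$ form a cut as in Lemma~\ref{lem:cuts}, and the term vanishes by (D).

The remaining terms add up to $X^{\mathsf T}(\nabla)X'$. By \eqref{eq:wickbound}, applied at the cut formed by leg $j$, this is within $O(\|X-X'\|)$ of $X^{\mathsf T}(\nabla)X$. The nonconstant terms of $X^{\mathsf T}(\nabla)X$ vanish by Lemma~\ref{lem:cuts} and (D), now applied to the second factor. Its constant term is $\|X\|^2I$ by irreducibility.

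The expected nuclear norm of $X^{\mathsf T}(X-X')$, divided by $n$, is at most $\|X\|\,\|X-X'\|$ in the limit. Letting $X'\to X$, we find that the singular values $\sigma_i$ of $X$ satisfy
\[
\E\sum_i\big|\sigma_i^2-\|X\|^2\big|=o(n).
\]
Truncating them at $\|X\|\le\beta$ therefore does not change $X$ in $\bL$.

Suppose now that $X$ has two outputs. Let $\mathcal M$ be the tracial ultraproduct of the algebras of bounded $n\times n$ matrix fields, with trace $\frac1n\E\tr$; see \cite{AP}. The space $L^2(\mathcal M)$ is the closure in $\bL$ of the sequences with bounded operator norm. A tame polynomial matrix field $Y$ has $\|Y^{\mathsf T}Y\|<\infty$ by \eqref{eq:wickbound}, so it lies in $L^2(\mathcal M)$. Hence the space $\cH$ of matrix fields, which contains $X$, is contained in $L^2(\mathcal M)$.

Multiplication by $X$ is continuous from $L^2(\mathcal M)$ to $L^1(\mathcal M)$. So \eqref{eq:prodM} holds for every matrix field $Y\in\cH$, with the product taken in the algebra of operators affiliated with $\mathcal M$. Starting from $Y=I$ and iterating gives $X^p=(C+C')^pI$. Thus $\|X^p\|\le(2\beta)^p$ for all $p$. Since $X$ is symmetric, it lies in $\mathcal M$ and has operator norm at most $2\beta$.

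\emph{Step 3: one multiplication.} Let the inputs of $X$ lie in $\cH$, and let $F\in\cH$ be a vector field. We claim that
\begin{equation}\label{eq:step}
X\in\bP_\rho,\ \ F\in\bP_\rho\ \Longrightarrow\ \N_{\rho'}CF\in\bP_{\rho\rho'}\quad\text{for all }\rho'<1 .
\end{equation}

Choose a periodic representative of $X$, and project it pointwise onto the ball of operator norm at most $R$. This projection is a contraction for $|\cdot|$. By Step 2 the result $\widetilde X$ still represents $X$, and it is still periodic.

Let $Y$ be a tame polynomial vector field, and define $M_YZ=ZY-Y(\nabla)Z$. In every Wick term of $M_YZ$, the contracted legs form a cut of a tame tensor of $Y$. By \eqref{eq:wickbound}, $\N_{\rho'}M_Y$ is bounded on $\bL$. So \eqref{eq:prodV} extends by continuity from polynomial inputs to our $X$:
\[
\N_{\rho'}M_Y\widetilde X=\N_{\rho'}(CY+C'Y).
\]
The field $\N_{\rho'}Y(\nabla)\widetilde X$ is $(\rho\rho')^{-1}\Lambda$-periodic. It follows that
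\[
\N_{\rho'}\big(\widetilde XY-CY-C'Y\big)\in\bP_{\rho\rho'} .
\]

The expression in parentheses is continuous in $Y$, because $\widetilde X$ has bounded operator norm. We may therefore let $Y\to F$. Now $\widetilde XF\in\bP_\rho$, as a product of periodic fields. Also $\N_{\rho'}C'F\in\bP_{\rho\rho'}$, by \eqref{eq:deriv} and continuity in the inputs. This proves \eqref{eq:step}.

\emph{Step 4: induction.} Let $Y_1,\dots,Y_r\in\cK$ have one output each. The field $V[I,\dots,I,Y_r]$ is the image of $Y_r$ under a fixed isometry, so it lies in $\cK$.

Suppose that $X\in\cK$ is a partial composite in which leg $j$ is still an output. Apply \eqref{eq:step} to $\N_\rho X$ and $\N_\rho Y_j$. Since $\rho\rho'$ can be any number in $(0,1)$, the composite with $Y_j$ attached lies in $\cK$. After $r-1$ such steps we obtain $V[Y_1,\dots,Y_r]\in\cK$. \qed

\end{document}
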